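\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\DeclareMathOperator\Flow{Flow}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Kh{Kh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subl}[theorem]{Sublemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{T:main}{Theorem \ref{T:main}}
\newtheorem*{T:thick}{Theorem \ref{T:thick}}
\newtheorem*{T:any}{Theorem \ref{T:any}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A flyping theorem for ribbon concordances}
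\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flyping theorem says that reduced alternating diagrams of isotopic prime links are related by flypes. We relax isotopy to ribbon concordance. If a ribbon concordance runs from a link with a prime alternating diagram $D$ to a link with a reduced alternating diagram $D'$, and $D'$ has at most four more crossings than $D$, then $D$ and $D'$ are related by flypes. The number four is optimal for every $D$. With one extra crossing in place of four, we prove a version which extends Kindred's flyping theorem for thickened surfaces, and a version in which $D'$ need not be alternating.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A flype turns a two-string tangle upside down and thereby carries a crossing from one side of the tangle to the other. Tait \cite{tait} expected this one move to connect any two reduced alternating pictures of a prime link, and Menasco--Thistlethwaite \cite{menthis} showed that it does. After Greene \cite{greene} and Howie \cite{howie} described alternating links in terms of their spanning surfaces, Kindred found a proof that needs no polynomial invariants \cite{flyping} and carried it over to links in thickened surfaces \cite{virtual}. There are also versions for 4-regular graphs \cite{sawollek} and for tangles \cite{mckay}.

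All of these results begin with two diagrams of the same object. We begin with less. Write $L\leq L'$ if there is a {\it ribbon concordance} from $L$ to $L'$ \cite{gordon}. Thus, besides isotopy, one may add any number of split unknots to $L$ and fuse each of them to the link by an arbitrary band. Let $c(D)$ denote the number of crossings in a diagram $D$.

\begin{T:main}[Ribbon flyping theorem]
Let $D$ be a prime alternating diagram of $L\subset S^3$, and let $D'$ be a reduced alternating diagram of a link $L'\geq L$. If $c(D')\leq c(D)+4$, then $D$ and $D'$ are related by flypes and planar isotopy.
\end{T:main}

The flyping theorem is the case of a product concordance, with the diagrams named so that $c(D')\leq c(D)$. The constant 4 cannot be raised for any $D$ (Example \ref{Ex:Sharp}). Nor can ``ribbon'' be dropped, since the prime alternating knots $8_8$ and $8_9$ are both slice. We also extend the main theorem of \cite{virtual}:

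\begin{T:thick}
Let $\Sigma$ be a closed oriented surface of positive genus, and let $D,D'\subset\Sigma$ be reduced cellular alternating diagrams of links $L\leq L'$ in $\Sigma\times I$, with $D$ (locally) prime. If $c(D')\leq c(D)+1$, then $D$ and $D'$ are related by flypes and isotopy on $\Sigma$.
\end{T:thick}

In $S^3$, the second diagram may be arbitrary:

\begin{T:any}
Let $D$ be a prime alternating diagram of $L\subset S^3$, and let $D'$ be any diagram of a link $L'\geq L$. If $c(D')\leq c(D)+1$, then $L'$ is isotopic to $L$. If $c(D')\leq c(D)$, then $D$ and $D'$ are related by flypes and planar isotopy.
\end{T:any}

Unlike the constant in Theorem \ref{T:main}, the constant 1 in these last two theorems is not known to be optimal. In each case the optimal value lies between 1 and 4; see Problems \ref{Prob:Any}--\ref{Prob:Thick}.

The closest earlier results are these. Levine--Zemke \cite{lz} proved the inequality $c(D')\geq c(D)$ in the setting of Theorem \ref{T:any}. Greene--Owens \cite[Theorem 4 and Corollary 5]{go} compared the lattices of two alternating links in $S^3$ that are related by a ribbon cobordism. Their work and Greene's \cite{mut} imply that, if $c(D')=c(D)$ in Theorem \ref{T:main}, then $D$ and $D'$ are Conway mutants. The lattices do not distinguish mutants. What we add in $S^3$ is the passage from mutations to flypes and the exact size of the gap. In positive genus the passage to mutations is itself an issue, because there the flow lattice does not determine the mutation class \cite{bdlw}.

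As in \cite{greene,flyping}, we play the black surface of one diagram against the white surface of the other. Here the two surfaces span different links, so we join them along the concordance and take a double branched cover. Donaldson's theorem then produces an integer matrix, whose columns we analyze in \S\ref{S:Lattice}. When $D'$ has few crossings, it follows that the Tait graphs are 2-isomorphic, after passing to a finite cover of $\Sigma$ if the genus is positive. In \S\ref{S:Rigid} we upgrade this to an isotopy of links by applying Agol's argument on representation varieties \cite{agol} twice: first to double branched covers, as in \cite{fmz}, and then to link exteriors. A theorem of Boileau--Zimmermann \cite{bz} connects the two applications. It serves a similar purpose in the proof that distinct mutant knots do not 1-dominate one another \cite{bbrw}.

The last step quotes the flyping theorems of \cite{menthis,flyping,virtual}, so we extend those theorems without reproving them. The main results appear in \S\ref{S:Main}. The proofs of four technical lemmas are deferred to \S\S\ref{S:Tech1}--\ref{S:Tech2}.

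\section{Alternating diagrams and ribbon concordances}\label{S:Back}

\subsection{Basic definitions}

We work in the smooth category.

\begin{convention}\label{Conv:Setup}
$\Sigma$ is a closed, connected, oriented surface of genus $g$. We put $M=S^3$ if $g=0$ and $M=\Sigma\times I$ if $g>0$, where $I=[-1,1]$. Except in \S\ref{S:Any} and \S\ref{S:Turaev}, $D$ and $D'$ are {\it cellular} alternating diagrams on $\Sigma$ of links $L,L'\subset M$, meaning that their complementary regions are disks. We abbreviate $c=c(D)$ and $c'=c(D')$.
\end{convention}

A diagram is {\it reduced} if no disk in $\Sigma$ has a boundary that meets the diagram in a single crossing and nowhere else. When $g=0$, we call $D$ {\it prime} if $c\geq2$ and every circle meeting $D$ in two generic points bounds a disk without crossings. When $g>0$, we call $D$ {\it prime} if every disk whose boundary meets $D$ in two generic points is without crossings.\footnote{This is called {\it locally prime} in \cite{virtual}.} Prime diagrams are reduced. Two diagrams are {\it flype-related} if they are related by flypes and isotopy on $\Sigma$.

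\begin{fact}[\cite{men84}; for $g>0$ see {\cite[\S2.1]{virtual}}]\label{F:Prime}
If $D$ is prime, then the exterior of $L$ is irreducible with incompressible boundary, and every sphere meeting $L$ transversally in two points bounds a ball that meets $L$ in an unknotted arc.
\end{fact}

\begin{fact}[\cite{menthis,flyping,virtual}]\label{F:Flyping}
If $D$ and $D'$ are prime and $L$ is isotopic to $L'$, then $D$ and $D'$ are flype-related.
\end{fact}

\subsection{Tait graphs}

The regions of $D$ can be colored black and white so that all crossings have the same type. We fix the type to be that of the one-crossing diagram whose black surface is a M\"obius band with Gordon--Litherland form $\langle+1\rangle$. Let $B$ and $W$ be the black and white checkerboard surfaces, and let $b$ and $w$ be the numbers of black and white regions, so that
\[c=b+w-2+2g.\]
The black Tait graph $G\subset\Sigma$ has a vertex in each black region and an edge through each crossing. Its dual $G^*$ is the white Tait graph. Primed symbols refer to $D'$. Taking mirror images interchanges the colors.

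The {\it flow lattice} $\Flow(G)\subset\Z^{c}$ is the kernel of an oriented incidence matrix of $G$, with the dot product. It has rank $w-1+2g$, and it contains a vector of norm 1 only if $G$ has a loop. A {\it 2-isomorphism} of graphs is a bijection of edge sets under which cycles correspond to cycles. We call a graph {\it 2-connected} if it is connected and has at least two edges, no loop, and no cut vertex. Equivalently, it has at least two edges and no isolated vertex, and any two edges lie on a common cycle.

Suppose that $g=0$. Then $D$ is reduced if and only if $G$ and $G^*$ are loopless, and $D$ is prime if and only if $G$ is 2-connected. The discriminant of $\Flow(G)$ and the determinant of the reduced Laplacian of $G$ both equal $\det L$.

\begin{fact}[{\cite[Theorem 1.2 and \S4]{mut}}]\label{F:Greene}
\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Two 2-edge-connected graphs, planar or not, have isometric flow lattices if and only if they are 2-isomorphic.
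\item A 2-isomorphism between the black graphs of two connected reduced alternating diagrams on $S^2$ is realized by a sequence of Conway mutations of diagrams.
\end{enumerate}
\end{fact}

We also use Viro's observation that a mutation supported in a ball does not change the double branched cover; see \cite[\S1]{mut}.

\subsection{Concordances and their covers}

A {\it concordance} from $L$ to $L'$ is a disjoint union of annuli $C\subset M\times[0,1]$, with $\partial C=L\times\{0\}\cup L'\times\{1\}$, each of which joins the two ends. It is {\it ribbon} if the height function is Morse on $C$ and has no local maximum.

Let $E$, $E'$, $E_C$ be the exteriors of $L$, $L'$, $C$, and let $Y$, $Y'$, $V$ be their double branched covers. When $g>0$ we always take the cover that is trivial over the boundary component $\Sigma\times\{1\}$ of $M$. The {\it $\pi$-orbifold groups} $O(L)$, $O(L')$, $O(C)$ are the quotients of $\pi_1E$, $\pi_1E'$, $\pi_1E_C$ by the squares of the meridians. They contain $\pi_1Y$, $\pi_1Y'$, $\pi_1V$ with index two, compatibly with the inclusion maps.

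\begin{fact}[cf.\ \cite{gordon,dlvw}]\label{F:Handles}
Let $C$ be a concordance from $L$ to $L'$.
\begin{enumerate}[label=(\Alph*)]
\item The groups $H_*(E_C,E;\Z)$, $H_*(V,Y;\Z/2)$, and $H_*(V,Y';\Z/2)$ vanish.
\item If $C$ is ribbon, then $E_C$ is built from $E\times[0,1]$ by adding equally many 1-handles and 2-handles, with nonsingular boundary matrix, and $V$ is built from $Y\times[0,1]$ in the same way. The maps $\pi_1E'\to\pi_1E_C$ and $\pi_1Y'\to\pi_1V$ are onto.
\end{enumerate}
\end{fact}

\begin{proof}
Part (A) follows from the Mayer--Vietoris sequence and the Gysin sequence of a double cover. For (B), minima and saddles of $C$ give 1- and 2-handles of $E_C$, and these lift to $V$. The boundary matrices are square and nonsingular by (A). Seen from the other end, all handles have index 2 or 3.
\end{proof}

\section{Checkerboard surfaces at opposite ends of a concordance}\label{S:Lattice}

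\subsection{The matrix of a concordance}

Put
\[N=w+b'-2+2g,\qquad\text{so that}\qquad c'-N=w'-w\quad\text{and}\quad N-c=b'-b.\]

\begin{lemma}\label{L:Matrix}
Suppose that $G$ and $G'$ are loopless, and that there is a concordance from $L$ to $L'$ for which $H_1(Y')\to H_1(V)$ is onto. Then there is an integer matrix $A$, with $N$ columns and with rows indexed by the vertices of $G'$, such that $AA^T$ is the Laplacian of $G'$ and $\ker A\subset\Z^N$ is isometric to $\Flow(G)$.
\end{lemma}

The proof appears in \S\ref{S:Tech1}. For $g=0$ the construction is a familiar one; compare \cite{go}. By Fact \ref{F:Handles} (B), ribbon concordances satisfy the hypothesis on $H_1$.

Call a vector a {\it root} if it has one entry $+1$, one entry $-1$, and no other nonzero entry.

\begin{prop}\label{P:Count}
In the setting of Lemma \ref{L:Matrix}, the columns $a_1,\dots,a_N$ of $A$ have entries summing to zero, and $a_i\cdot a_i=2+2\delta_i$ for integers $\delta_i\geq0$ with
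\[\delta_1+\dots+\delta_N=w'-w.\]
Hence $w'\geq w$. If $w'=w$, then $\Flow(G)\cong\Flow(G')$.
\end{prop}

\begin{proof}
The Laplacian annihilates the all-ones vector, hence so does $A^T$. So each column sums to zero and therefore has even norm. No column vanishes, since $\Flow(G)$ has no vector of norm 1. Taking the trace of $AA^T$ gives $\sum_i(2+2\delta_i)=2c'$, so $\sum_i\delta_i=c'-N=w'-w$.

If $w'=w$, then every column is a root, so $A$ is an oriented incidence matrix of a loopless graph. That graph has the same Laplacian as $G'$, hence equals $G'$. Thus $\ker A=\Flow(G')$.
\end{proof}

\subsection{The gap in genus zero}\label{S:Gap}

Throughout \S\ref{S:Gap}, assume that $g=0$, that $D$ and $D'$ are reduced, and that $L\leq L'$. For a finite set $S$, write $\Z^S_0$ for the lattice of vectors in $\Z^S$ whose entries sum to zero. Let $U'$ be the vertex set of $G'$, and let $m$ be the index of the column span of $A$ in $\Z^{U'}_0$.

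The inequality in part (B) below is due to Greene--Owens \cite[Corollary 5]{go}, whose proof uses Heegaard Floer homology. We read it off from $A$.

\begin{prop}\label{P:Index}
With this setup:
\begin{enumerate}[label=(\Alph*)]
\item $\det L'=m^2\det L$, and $m$ is odd.
\item $m\leq2^{w'-w}$ and $m\leq 2^{b'-b}$.
\item If $m=1$, then $w'=w$.
\end{enumerate}
\end{prop}

\begin{proof}
Delete one row of $A$. Then $m$ is the greatest common divisor of the maximal minors of the remaining matrix, so it is also the index of the row lattice of $A$ in $(\ker A)^\perp$. The row lattice has discriminant $\det L'$. The lattices $\ker A$ and $(\ker A)^\perp$ are primitive and complementary in $\Z^N$, so both have discriminant $\det L$. Hence $\det L'=m^2\det L$. By Fact \ref{F:Handles} (A), $H_1(Y)$ and $H_1(Y')$ have isomorphic 2-primary parts, so $m$ is odd.

For (B), the absolute values of the entries of $a_i$ sum to at most $2+2\delta_i$, so $a_i$ is a sum of at most $1+\delta_i$ roots. A matrix whose columns are roots has all minors in $\{0,\pm1\}$. By multilinearity, each maximal minor above has absolute value at most $\prod_i(1+\delta_i)\leq2^{w'-w}$. This gives the first inequality. The second follows by taking mirror images, which does not change $m$, by (A).

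For (C), Fact \ref{F:Handles} (B) gives $H_2(V,Y)=0$. So $H_1(Y)$ injects into $H_1(V)$, which is a quotient of $H_1(Y')$. If $m=1$, then $H_1(Y)$ and $H_1(Y')$ have the same order, so $H_1(Y)\to H_1(V)$ is onto. Proposition \ref{P:Count} now applies to the reversed concordance and gives $w\geq w'$.
\end{proof}

\begin{prop}\label{P:Gap}
Suppose that $D$ is prime and that $w'\neq w$. Then $w'\geq w+2$, $b'\geq b+2$, and $c'\geq c+5$.
\end{prop}

\begin{proof}
Proposition \ref{P:Index} gives $m\geq3$, hence the first two inequalities. Suppose that both are equalities. Then $m=3$, $\sum_i\delta_i=2$, and $N=c+2$.

The columns of $A$ that are roots form the edges of a graph $\Gamma$ on the vertex set $U'$. Call the other columns {\it exceptional}. Let $T$ be the set of components of $\Gamma$. Summing entries over each component gives a surjection
\[\Z^{U'}_0\to\Z^T_0,\qquad a\mapsto\bar a,\]
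whose kernel is spanned by the root columns. So the images of the exceptional columns span a sublattice of index 3 in $\Z^T_0$.

Suppose first that there is just one exceptional column $a$, of norm 6. Then $|T|=2$ and $\bar a=\pm(3,-3)$. So $a$ has three entries $+1$ in one component of $\Gamma$, three entries $-1$ in the other, and no other nonzero entry. No root column meets both components. Hence the corresponding nine entries of $AA^T$ equal $-1$, and $G'$ contains $K_{3,3}$. This is impossible, as $G'$ is planar.

Otherwise there are two exceptional columns $a,a'$, each with nonzero entries $1,1,-1,-1$, and $|T|\leq3$. Each of $\bar a,\bar a'$ is a sum of at most two roots. If $|T|\leq2$, the index is therefore at most 2. So $|T|=3$, and $\bar a,\bar a'$ are linearly independent. Neither is a root, or the index would again be at most 2. Neither is twice a root, or the index would be even. Thus each is a permutation of $\pm(2,-1,-1)$, and by independence the entries $\pm2$ occur at different components of $\Gamma$. Each of these two components has at least two vertices, hence at least one edge.

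The independence of $\bar a,\bar a'$ also shows that every vector in $\ker A$ vanishes in the two exceptional coordinates. Therefore
\[\Flow(G)\cong\ker A=\Flow(\Gamma).\]
Contract the bridges of $\Gamma$, and then join its components at one vertex. The flow lattice does not change, so the resulting graph is 2-isomorphic to $G$, by Fact \ref{F:Greene} (A). In particular it has $c$ edges. Since $\Gamma$ has only $N-2=c$ edges, nothing was contracted. Now two edges from different components of $\Gamma$ lie on no common cycle. This contradicts the 2-connectedness of $G$.
\end{proof}

\section{From flow lattices to flypes}\label{S:Rigid}

Throughout \S\ref{S:Rigid}, $C$ is a ribbon concordance from $L$ to $L'$.

\subsection{Fundamental groups}

Part (A) of the next lemma is due to Gordon \cite{gordon}, and part (B) is Agol's argument \cite{agol}; see also \cite{dlvw,fmz}.

\begin{lemma}\label{L:Agol}
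Let $(K,K',\Pi)$ denote the fundamental groups of either $(E,E',E_C)$ or $(Y,Y',V)$.
\begin{enumerate}[label=(\Alph*)]
\item The map $K\to\Pi$ is injective.
\item If $K$ and $K'$ are abstractly isomorphic, then the map $K'\to\Pi$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and write $R(\,\cdot\,)$ for the real algebraic set of homomorphisms to $U(n)$. By Fact \ref{F:Handles} (B), $\Pi$ arises from $K$ by adding equally many generators and relators, with nonsingular matrix of exponent sums. The theorem of Gerstenhaber--Rothaus \cite{gr} says that restriction $R(\Pi)\to R(K)$ is then onto. Compact 3-manifold groups are residually finite \cite{hempel}, so homomorphisms to unitary groups separate the elements of $K$, and likewise those of $K'$. Part (A) follows.

For (B), the surjection $K'\to\Pi$ identifies $R_1=R(\Pi)$ with an algebraic subset of $R_0=R(K')$. Restriction and an isomorphism $K\cong K'$ give a polynomial surjection $f:R_1\to R_0$. Put $R_{j+1}=f^{-1}(R_j)$ for $j\geq1$. These algebraic sets form a descending chain, and $f(R_{j+1})=R_j$. The chain stabilizes, and applying $f$ repeatedly to an equality $R_{j+1}=R_j$ gives $R_1=R_0$. Thus every unitary representation of $K'$ factors through $\Pi$, so $K'\to\Pi$ is injective.
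\end{proof}

\begin{lemma}\label{L:Waldhausen}
If $D$ and $D'$ are prime and $\pi_1E'\to\pi_1E_C$ is injective, then $L$ is isotopic to $L'$, and $D$ and $D'$ are flype-related.
\end{lemma}

\begin{proof}
We follow \cite{gordon}. The inclusion $E'\to E_C$ induces an isomorphism on $\pi_1$, and $E'$ is aspherical by Fact \ref{F:Prime}. So $E_C$ retracts to $E'$. The part of $\partial E_C$ between $E$ and $E'$ is a product. It defines a homeomorphism $h:\partial E\to\partial E'$ which preserves meridians and is the identity on $\partial M$, and it supplies a homotopy from the retraction on $E$ to a map $f:E\to E'$ extending $h$.

The map $f$ has degree one, so it is onto on $\pi_1$. It is injective on $\pi_1$ by Lemma \ref{L:Agol} (A). By Fact \ref{F:Prime} and Waldhausen's theorem \cite[Theorem 6.1]{wald}, $h$ extends to a homeomorphism $E\to E'$. This extends in turn to an orientation-preserving homeomorphism $(M,L)\to(M,L')$ which is the identity on $\partial M$. Any such homeomorphism of $M$ is isotopic to the identity (for $g>0$, see \cite[\S3]{wald}). Now apply Fact \ref{F:Flyping}.
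\end{proof}

\subsection{Links in $S^3$}

We need three facts about nonsplit prime links in $S^3$.

\begin{fact}\label{F:Orbifold}
Let $L'\subset S^3$ be a nonsplit prime link, and let $L\subset S^3$ be any link.
\begin{enumerate}[label=(\Alph*)]
\item $Y'$ is irreducible \cite{kt}.
\item If $\pi_1Y'$ is infinite and $O(L)\cong O(L')$, then $(S^3,L)\cong(S^3,L')$ \cite{bz}.
\item If $\pi_1Y'$ is finite and $Y\cong Y'$, then $(S^3,L)\cong(S^3,L')$; see \cite[\S1]{ms}.
\end{enumerate}
\end{fact}

The homeomorphisms here may reverse orientation. In the next lemma, $L$ and $L'$ need not be alternating.

\begin{lemma}\label{L:Orbifold}
Suppose that $M=S^3$, that $L'$ is nonsplit and prime with $\pi_1Y'$ infinite, and that $O(L')\to O(C)$ is an isomorphism. Then $\pi_1E'\to\pi_1E_C$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\pi_1Y'\to\pi_1V$ is an isomorphism, and $Y'$ is aspherical by Fact \ref{F:Orbifold} (A). So $V$ retracts to $Y'$. The retraction restricts to a map $Y\to Y'$ of degree one, which must be onto on $\pi_1$. With Lemma \ref{L:Agol} (A), this shows that $\pi_1Y\to\pi_1V$ is an isomorphism. Hence $O(L)\cong O(C)\cong O(L')$. Fact \ref{F:Orbifold} (B) gives $\pi_1E\cong\pi_1E'$, and Lemma \ref{L:Agol} (B) applies.
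\end{proof}

\begin{prop}\label{P:Sphere}
Suppose that $g=0$, $D$ is prime, $D'$ is reduced, and $w'=w$. Then $D$ and $D'$ are flype-related.
\end{prop}

\begin{proof}
By Proposition \ref{P:Count} and Fact \ref{F:Greene}, $G'$ is 2-isomorphic to $G$, and the diagrams are mutants. So $D'$ is prime and $Y\cong Y'$.

If $\pi_1Y'$ is finite, then $\pi_1E\cong\pi_1E'$ by Fact \ref{F:Orbifold} (C), and Lemma \ref{L:Agol} (B) applies to the exteriors. If $\pi_1Y'$ is infinite, apply Lemma \ref{L:Agol} (B) to the covers. It shows that $\pi_1Y'\to\pi_1V$ is an isomorphism, hence so is $O(L')\to O(C)$, and Lemma \ref{L:Orbifold} applies. In both cases $\pi_1E'\to\pi_1E_C$ is an isomorphism. Lemma \ref{L:Waldhausen} completes the proof.
\end{proof}

\subsection{Links in thickened surfaces}\label{S:Thick}

Assume that $g>0$, that $D$ is prime, and that $D'$ is reduced. Fix $\ell\geq3$ such that every region of $D$ and of $D'$ has at most $\ell$ corners. Only finitely many nontrivial free homotopy classes contain a loop that meets $D$, or $D'$, in at most $2\ell$ generic points. Since $\pi_1\Sigma$ is residually finite, there is a finite regular cover $\wt\Sigma\to\Sigma$ to which none of these loops lifts. Fix such a cover, and use tildes for lifted objects. Then:
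\begin{equation}\label{E:Wide}
\begin{matrix}
\text{every noncontractible loop in }\wt\Sigma\text{ meets each of}\\
\wt D\text{ and }\wt D'\text{ in more than }2\ell\text{ points.}
\end{matrix}
\end{equation}
The preimage of $C$ is a ribbon concordance from $\wt L$ to $\wt L'$. The next two lemmas are proved in \S\ref{S:Covers}.

\begin{lemma}\label{L:Lift}
The four Tait graphs of $\wt D$ and $\wt D'$ are loopless and bridgeless, and $\wt G$ is 2-connected. If $\wt G'$ is 2-connected, then $D'$ is prime.
\end{lemma}

\begin{lemma}\label{L:Mutant}
If $\wt G$ and $\wt G'$ are 2-isomorphic, then $\wt Y\cong\wt Y'$.
\end{lemma}

\begin{prop}\label{P:Thick}
In this setting, $w'\geq w$. If $w'=w$, then $D$ and $D'$ are flype-related.
\end{prop}

\begin{proof}
Passing to the cover multiplies $w$ and $w'$ by its degree. So Lemma \ref{L:Lift} and Proposition \ref{P:Count} give $w'\geq w$.

Suppose that $w'=w$. By Proposition \ref{P:Count} and Fact \ref{F:Greene} (A), $\wt G$ and $\wt G'$ are 2-isomorphic. Thus $D'$ is prime and $\wt Y\cong\wt Y'$, by Lemmas \ref{L:Lift} and \ref{L:Mutant}. Lemma \ref{L:Agol} (B) shows that $\pi_1\wt Y'\to\pi_1\wt V$ is injective. The surjection $O(L')\to O(C)$ commutes with the natural maps to $\pi_1\Sigma\times\Z/2$, so its kernel lies in $\pi_1\wt Y'$. Hence $O(L')\to O(C)$ is an isomorphism.

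We now move to $S^3$. Embed $M$ as a neighborhood of a Heegaard surface. By Myers \cite{myers}, each complementary handlebody contains a two-component link whose exterior in that handlebody is irreducible, has incompressible boundary, and contains no essential annulus. Let $J$ be the union of these two links, and put
\[\wh L=L\cup J,\qquad\wh L'=L'\cup J,\qquad\wh C=C\cup(J\times[0,1]).\]
By van Kampen's theorem, $O(\wh L')\to O(\wh C)$ is an isomorphism. The exterior of $\wh L'$ consists of three irreducible pieces glued along the incompressible surface $\partial M$. So $\wh L'$ is nonsplit, and $\pi_1E'$ injects into its group.

We claim that $\wh L'$ is prime. Otherwise, take an essential annulus in its exterior with meridional boundary, meeting $\partial M$ minimally. All circles of intersection are essential in the annulus and in $\partial M$. If there are any, then an outermost subannulus joins a meridian to an essential circle on $\partial M$. It cannot lie in $M$, where $\partial M$ is incompressible, nor in a handlebody, by the choice of $J$. So the annulus lies in one of the three pieces. This contradicts Fact \ref{F:Prime} or the choice of $J$, and the claim follows.

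Since $\wh L'$ has at least five components, the first homology of its double branched cover over $\Z/2$ has dimension at least four. For a spherical 3-manifold this dimension is at most two, so the cover has infinite fundamental group. Lemma \ref{L:Orbifold} now shows that the group of $\wh L'$ injects into that of $\wh C$. The resulting injection on $\pi_1E'$ factors through $\pi_1E_C$. Thus $\pi_1E'\to\pi_1E_C$ is injective, and Lemma \ref{L:Waldhausen} applies.
\end{proof}

\section{Main results}\label{S:Main}

\subsection{Alternating diagrams}

\begin{theorem}[Ribbon flyping theorem]\label{T:main}
Let $D$ be a prime alternating diagram of $L\subset S^3$, and let $D'$ be a reduced alternating diagram of a link $L'\geq L$. Then $D$ and $D'$ are flype-related if any one of the following holds:
\[c'\leq c+4,\qquad b'\leq b+1,\qquad w'\leq w+1,\qquad\det L'<9\det L.\]
\end{theorem}

\begin{proof}
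By Fact \ref{F:Handles} (A), $Y'$ is a rational homology sphere, so $D'$ is connected. By Propositions \ref{P:Index} and \ref{P:Gap}, each of the four conditions forces $w'=w$. Apply Proposition \ref{P:Sphere}.
\end{proof}

\begin{theorem}\label{T:thick}
Suppose that $g>0$. Let $D,D'\subset\Sigma$ be reduced cellular alternating diagrams of links $L\leq L'$ in $\Sigma\times I$, with $D$ prime. Then $b'\geq b$ and $w'\geq w$. If equality holds in either, and in particular if $c'\leq c+1$, then $D$ and $D'$ are flype-related.
\end{theorem}

\begin{proof}
Apply Proposition \ref{P:Thick} to the diagrams and to their mirror images, and recall that $c'-c=(b'-b)+(w'-w)$.
\end{proof}

The next example shows that all four bounds in Theorem \ref{T:main} are sharp for every $D$. It uses the standard ribbon move for pretzel links.

\begin{example}\label{Ex:Sharp}
Write $[r]$ for the rational tangle of fraction $r$. The sum $[1/3]+[-1/3]$ consists of two columns of three crossings each, of opposite handedness. Perform a band move between the two strands that leave the top of this tangle. The columns become the two legs of an arch-shaped ribbon, their twists cancel, and what remains is $[0]$ together with a split unknot. The tangles $[1/3]+[-1/3]$ and $[0]$ connect their endpoints in the same way and have no closed components. So, read backward, this move is a birth followed by a fusion.

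Now view any crossing of a prime alternating diagram $D$ as $[0]+[1]$, and replace it with
\[[1/3]+[-1/3]+[1]=[1/3]+[2/3].\]
The right side has an alternating diagram with six crossings, of the same type as the crossing it replaces. We obtain a prime alternating diagram $D'$ of a link $L'\geq L$ with $c'=c+5$. The diagrams are not flype-related, since flypes preserve the number of crossings.

Here $(b'-b,w'-w)$ is $(2,3)$ or $(3,2)$. The other pair arises if we turn the crossing by a right angle and use the mirror image of the construction. When $g=0$, Proposition \ref{P:Index} gives $m=3$. The construction is local, so it also works when $g>0$.
\end{example}

\subsection{Arbitrary diagrams}\label{S:Any}

In \S\ref{S:Any}, $g=0$ and $D'$ need not be alternating. Let $s_A$ and $s_B$ count the circles in the all-$A$ and all-$B$ states of a connected diagram with $c$ crossings. Its Turaev surface has genus
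\[g_T=\tfrac12(c+2-s_A-s_B),\]
and $g_T=0$ exactly when the diagram is a connected sum of alternating diagrams \cite{dfkls}. In the all-$A$ state, record each crossing by a {\it chord} joining the two smoothed arcs. Two chords are {\it interleaved} if all four of their ends lie on one circle and alternate around it. We prove the following in \S\ref{S:Turaev}.

\begin{lemma}\label{L:Turaev}
If a connected diagram has $g_T=1$ and two interleaved chords, then its link has a diagram with fewer crossings.
\end{lemma}

\begin{theorem}\label{T:any}
Let $D$ be a prime alternating diagram of $L\subset S^3$, and let $D'$ be any diagram of a link $L'\geq L$. If $c'\leq c+1$, then $L'$ is isotopic to $L$. If $c'\leq c$, then $D$ and $D'$ are flype-related.
\end{theorem}

\begin{proof}
For the first claim we may assume that $D'$ minimizes crossings. It is connected, since $\det L'\neq0$. If $g_T(D')=0$, then $L'$ has a reduced alternating diagram with at most $c+1$ crossings, and Theorem \ref{T:main} applies. Assume instead that $g_T(D')\geq1$.

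Orient the links compatibly with the concordance. The Khovanov complex of a diagram with $n_\pm$ positive and negative crossings is supported in the bidegrees $(i,j)$ with $-n_-\leq i\leq n_+$ and $j_{\min}\leq j\leq j_{\max}$, where
\[j_{\min}=n_+-2n_--s_A\qquad\text{and}\qquad j_{\max}=2n_+-n_-+s_B.\]
For the reduced alternating diagram $D$, the homology is nonzero at both $(-n_-,j_{\min})$ and $(n_+,j_{\max})$ \cite{khov}. By \cite{lz}, $\Kh(L)$ injects into $\Kh(L')$, preserving bidegrees. Comparing the ranges of $j$ gives
\[2c+2\leq2c'+2-2g_T(D').\]
So $c'=c+1$, $g_T(D')=1$, and the two diagrams have the same $j_{\min}$ and the same $j_{\max}$. Comparing the ranges of $i$ gives $n_\pm(D')\geq n_\pm(D)$. After taking mirror images if necessary, $n_-(D')=n_-(D)+1$. Thus the complex of $D'$ in degree $j_{\min}$ has homology one step above its lowest homological degree.

That complex has one generator for each set of $k$ chords whose resmoothing produces $s_A+k$ circles, and the generator lies $k$ steps above the lowest degree; see \cite{gms}. These are the sets of pairwise non-interleaved chords, each having both ends on one circle. If no two chords were interleaved, we would have the augmented cochain complex of a (possibly empty) simplex, which has no homology with $k=1$. So two chords are interleaved, and Lemma \ref{L:Turaev} contradicts the minimality of $D'$. This proves the first claim.

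If $c'\leq c$, then by the first claim $D'$ is a diagram of $L$ with no more crossings than $D$. By \cite{mur,this}, it is reduced and alternating, and Theorem \ref{T:main} applies.
\end{proof}

We have not been able to settle the following.

\begin{problem}\label{Prob:Any}
Does the first claim of Theorem \ref{T:any} hold when $c'\leq c+4$?
\end{problem}

\begin{problem}\label{Prob:Thick}
Does Theorem \ref{T:thick} hold when $c'\leq c+4$? Is there a version for ribbon concordances of virtual links, in which $\Sigma$ may change?
\end{problem}

\section{Proof of the technical lemma from \S\ref{S:Lattice}}\label{S:Tech1}

We prove Lemma \ref{L:Matrix}. Donaldson's theorem \cite{don} states that if a closed, oriented, smooth 4-manifold $X$ is positive-definite, then $H_2(X)/\text{torsion}$ has an orthonormal basis. There is no hypothesis on $\pi_1X$. We combine it with the following.

\begin{obs}\label{O:Perp}
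Suppose that a closed oriented 4-manifold $X$ is split along a closed 3-manifold as $P\cup Z$, and that $H_1(Z)$ is torsion-free. Then the image of $H_2(P)$ in $H_2(X)$ consists of exactly those classes that pair trivially with $H_2(Z)$.
\end{obs}

Indeed, that image is the kernel of
\[H_2(X)\to H_2(X,P)\cong H^2(Z)=\Hom(H_2(Z),\Z).\]

\subsection{Genus zero}

For a connected spanning surface $F$, let $X(F)$ be the double cover of $B^4$ branched along a pushed-in copy of $F$. It is simply connected, and its intersection form is the Gordon--Litherland form of $F$ \cite{gordlith}. Thus $X(B)$ has form $\Flow(G)$. The group $H_2(-X(W'))$ is generated by classes $S_u$, one for each vertex $u$ of $G'$, whose Gram matrix is the Laplacian of $G'$.

Put $P=X(B)$ and $Z=V\cup-X(W')$. Since $H_1(Y')\to H_1(V)$ is onto, $H_1(Z)=0$. Since $V$ is a rational homology cobordism between rational homology spheres, the $S_u$ span $H_2(Z;\Q)$, and $X=P\cup Z$ is positive-definite with $b_2(X)=N$. Let the rows of $A$ be the $S_u$, written in an orthonormal basis. By Observation \ref{O:Perp}, $\ker A\cong\Flow(G)$. This proves Lemma \ref{L:Matrix} when $g=0$.

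\subsection{Positive genus}

Now let $g>0$. For a checkerboard surface $F$, let $X(F)$ be the double cover of $M\times[0,1]$, branched along a pushed-in copy of $F$, that is trivial over the vertical boundary. As in \cite{gordlith}, it consists of two copies of $M\times[0,1]$ glued along a neighborhood of $F$ in $M$.

The map $H_1(W)\to H_1(\Sigma)$ is onto. Its kernel is generated by curves $\gamma_u\subset W$, one around each black region $u$, whose classes sum to zero. Capping $\gamma_u$ with a disk in each copy of $M\times[0,1]$ gives a class $S_u\in H_2(X(W))$. The Mayer--Vietoris sequence now shows:
\begin{enumerate}[label=(\roman*)]
\item Projection induces an isomorphism $H_1(X(W))\to H_1(\Sigma)$.
\item $H_2(X(W))$ is generated by the $S_u$ and two copies of $\Sigma$ in the boundary, and $\sum_uS_u$ is a combination of these two copies. In particular, the intersection form of $X(W)$ has rank at most $b-1$.
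\end{enumerate}
The same holds for $X(B)$, with the colors interchanged.

Write $M\times[-1,2]=\Sigma\times\Delta$, where $\Delta$ is a disk. Push $B$ from $M\times\{0\}$ into $M\times[-1,0]$, and push $W'$ from $M\times\{1\}$ into $M\times[1,2]$. With $C$, they form a closed surface
\[\Phi=B\cup C\cup W'\subset\Sigma\times\Delta.\]
There is a unique double cover $X^\circ\to\Sigma\times\Delta$ that is branched along $\Phi$ and trivial over $\Sigma\times\{*\}$ for $*\in\partial\Delta$. It splits as $X(B)\cup Z$, where $Z=V\cup-X(W')$.

The class $[\Phi]$ lies in $H_2(\Sigma\times\Delta;\Z/2)\cong\Z/2$. If it is nonzero, then $\partial X^\circ$ is connected and is a copy of $\Sigma\times S^1$. In that case, fix a handlebody $H$ with $\partial H=\Sigma$ and put
\[X=X^\circ\cup(H\times S^1),\qquad P=X(B)\cup(H\times S^1).\]
Then $X=P\cup Z$ is closed, and $P$ depends only on $D$ and $H$.

\begin{subl}\label{SL:Betti}
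Suppose that $[\Phi]\neq0$ and that $H_1(Y')\to H_1(V)$ is onto. Then $H_1(Z)$ is torsion-free, $b_2(X)\leq N$, and the image of $H_2(Z;\Q)$ in $H_2(X;\Q)$ is spanned by the classes $S_u$ of $X(W')$.
\end{subl}

\begin{proof}
The map $H_1(X(W'))\to H_1(Z)$ is onto, so by (i), projection gives $H_1(Z)\cong H_1(\Sigma)$. Since $Y$ is connected and $H_1(Y)\to H_1(\Sigma)$ is onto, we also have $H_1(X^\circ)\cong H_1(\Sigma)$. Attaching $H\times S^1$ adds no generator and kills the meridians of $H$, so $b_1(X)\leq g$.

Next, $\chi(B)=\chi(\Sigma)-w$ and $\chi(W')=\chi(\Sigma)-b'$. Hence
\[\chi(X)=2\chi(\Sigma)-\chi(\Phi)=w+b',\]
and $b_2(X)=\chi(X)-2+2b_1(X)\leq N$.

Finally, $H_2(Z;\Q)=H_2(X(W');\Q)$ by Fact \ref{F:Handles} (A). The two copies of $\Sigma$ in (ii) bound copies of $H$ in $X$, so the last claim follows.
\end{proof}

We compute the intersection forms of the pieces by looking at the product concordance.

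\begin{subl}\label{SL:Product}
Suppose that $D'=D$, that $C$ is the product concordance, and that $G$ is loopless. Then $[\Phi]\neq0$, and $X$ is positive-definite with $b_2(X)=c$. The Gram matrix of the $S_u$ is the Laplacian of $G$, and the quotient of $H_2(P)$ by the radical of its intersection form is isometric to $\Flow(G)$.
\end{subl}

\begin{proof}
A fiber $\{p\}\times\Delta$ over a point $p$ inside a black region meets $\Phi$ once, so $[\Phi]\neq0$.

At each crossing $x$, the surfaces $B$ and $W$ meet in a vertical arc $v_x$. As we push them apart, $v_x$ sweeps out a disk which meets $\Phi$ exactly in its boundary. The preimages of these disks are disjoint spheres $e_x\subset X$. The number $e_x\cdot e_x$ depends only on the picture near the crossing, so we may compute it for the one-crossing diagram in $S^3$ that defines our coloring convention. There the closed manifold has form $\langle+1\rangle$, and $e_x$ meets a generator once. Hence $e_x\cdot e_x=1$. Since $b_2(X)\leq N=c$, the $e_x$ form an orthonormal basis of $H_2(X)/\text{torsion}$.

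The sphere $e_x$ meets the class $S_u$ transversally at the points of $\gamma_u\cap v_x$. So $e_x\cdot S_u=\pm1$ when $u$ is one of the two black regions at $x$, and $e_x\cdot S_u=0$ otherwise. The two signs are opposite, because $\sum_uS_u=0$ in $H_2(X)$. Thus the $S_u$ are the rows of an oriented incidence matrix of $G$. This gives their Gram matrix. By Observation \ref{O:Perp} and Sublemma \ref{SL:Betti}, it also shows that $H_2(P)$ maps onto $\Flow(G)$ in $H_2(X)/\text{torsion}$. The kernel of this map is the radical.
\end{proof}

\begin{subl}\label{SL:Colors}
If $G$ and $G'$ are loopless, then $[\Phi]\neq0$ for every concordance $C$.
\end{subl}

\begin{proof}
We consider four surfaces: $\Phi$; the surface $\Phi'=B'\cup\overline C\cup W$ built from the reversed concordance; and the surfaces $\Phi_D$ and $\Phi_{D'}$ built from the two product concordances. Their classes sum to zero modulo 2, so $[\Phi']=[\Phi]$. Choose framings of $L$ and $L'$ that extend over $C$. Adding up relative normal Euler numbers, we get
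\[e(\Phi)+e(\Phi')=e(\Phi_D)+e(\Phi_{D'}).\]

Embed $\Sigma\times\Delta$ in $\Sigma\times S^2$. Each of the four branched covers extends over $\Sigma\times S^2$, provided that we add a disjoint surface $\Sigma\times\{\infty\}$ to the branch set when the class is nonzero. This adds only copies of $\Sigma\times D^2$ to the cover, so it does not change the signature. By the $G$-signature theorem \cite{as}, the signature is $-\frac12$ times the normal Euler number of the branch set. With Sublemma \ref{SL:Product}, we conclude that the covers associated with $\Phi$ and $\Phi'$ have signatures summing to $c+c'$.

Suppose that $[\Phi]=0$. Then the closed cover associated with $\Phi$ splits, along double branched covers of $\Sigma\times S^1$, into $X(B)$, a rational homology cobordism, and $-X(W')$. By (ii) and Novikov additivity, its signature is at most $(w-1)+(b'-1)$. The same argument applies to $\Phi'$. Hence
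\[c+c'\leq(b+w-2)+(b'+w'-2)=c+c'-4g,\]
contrary to $g>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Matrix} for $g>0$]
By Sublemma \ref{SL:Colors}, the closed manifold $X$ is defined. Apply Sublemma \ref{SL:Product} to $D$ and to $D'$. It shows that $H_2(P)$ modulo its radical is $\Flow(G)$, and that the classes $S_u$ in $-X(W')$ have Gram matrix equal to the Laplacian of $G'$. These give a positive-definite subspace of $H_2(X;\Q)$ of dimension $(w-1+2g)+(b'-1)=N$. By Sublemma \ref{SL:Betti}, $X$ is positive-definite with $b_2(X)=N$.

Let the rows of $A$ be the $S_u$, written in an orthonormal basis of $H_2(X)/\text{torsion}$. By Observation \ref{O:Perp} and Sublemma \ref{SL:Betti}, $\ker A$ is the image of $H_2(P)$. Since $X$ is definite, this image is the quotient of $H_2(P)$ by its radical, which is $\Flow(G)$.
\end{proof}

\section{Proofs of the technical lemmas from \S\S\ref{S:Rigid}--\ref{S:Main}}\label{S:Tech2}

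\subsection{Tait graphs in a large cover}\label{S:Covers}

We keep the setup of \S\ref{S:Thick}. By \eqref{E:Wide}, every cycle of length at most $\ell$ in a lifted Tait graph is contractible, and every noncontractible loop in $\wt\Sigma$ meets each lifted Tait graph at least three times.

\begin{proof}[Proof of Lemma \ref{L:Lift}]
A loop edge in a lifted Tait graph is contractible, so it projects to a loop edge that bounds a disk in $\Sigma$. This is impossible, as $D$ and $D'$ are reduced. A bridge is dual to a loop, so there are no bridges either.

If $\wt G$ has a cut vertex, then some circle passes through one black region and one white region and meets $\wt D$ in two points, on distinct edges. This circle is contractible by \eqref{E:Wide}. Each edge of $D$ has just one black side, so the two edges project to distinct edges of $D$. The projected curve is therefore simple, and it bounds a disk containing a crossing. This contradicts the primeness of $D$.

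Conversely, a disk that shows $D'$ to be non-prime lifts to $\wt\Sigma$, where it exhibits a loop or a cut vertex of $\wt G'$.
\end{proof}

For Lemma \ref{L:Mutant} we use Tutte's decomposition of a 2-connected graph into 3-connected components. It depends only on the cycle matroid \cite{ce}. We also need the following.

\begin{fact}[\cite{rv}; see also {\cite[\S5.5]{mt}}]\label{F:Width}
Let a 2-connected graph be cellularly embedded in a closed oriented surface of positive genus, so that every noncontractible loop meets it at least three times. Then exactly one of its 3-connected components, $G_0$, is nonplanar. The embedding arises from a cellular embedding of $G_0$ by replacing each edge $\varepsilon$ with a two-terminal network $G_\varepsilon$ drawn in a disk around $\varepsilon$. Each face of $G_0$ is bounded by an induced cycle whose deletion leaves $G_0$ connected.
\end{fact}

The idea of recognizing faces by means of short cycles comes from Thomassen's work on embeddings of large edge-width \cite{thom}.

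\begin{proof}[Proof of Lemma \ref{L:Mutant}]
Let $\varphi:\wt G\to\wt G'$ be a 2-isomorphism. Both graphs are then 2-connected. In each graph, the cycles of length at most $\ell$ are contractible, and their span over $\Z/2$ contains all face boundaries. So this span consists of exactly the 1-cycles that are nullhomologous in $\wt\Sigma$ over $\Z/2$. Since $\varphi$ preserves length, it matches nullhomologous cycles with nullhomologous cycles.

Apply Fact \ref{F:Width} to both graphs. Planarity is preserved by 2-isomorphism, so $\varphi$ induces a 2-isomorphism $G_0\to G_0'$, $\varepsilon\mapsto\varepsilon'$. For each edge $\varepsilon$, it also induces a 2-isomorphism of plane graphs $G_\varepsilon\cup\varepsilon\to G'_{\varepsilon'}\cup\varepsilon'$ taking $\varepsilon$ to $\varepsilon'$. By Whitney's theorem \cite{whitney}, the first of these is a graph isomorphism.

The boundary of a face of $G_0$ maps to a cycle in $G_0'$ that is induced, has connected complement in $G_0'$, and is nullhomologous over $\Z/2$. Such a cycle separates $\wt\Sigma$, and all remaining vertices and edges lie on one side of it. So it bounds a face. By symmetry the faces correspond bijectively, and $G_0\to G_0'$ extends to a homeomorphism $f$ of $\wt\Sigma$. One of the maps $f\times(\pm\mathrm{id})$ preserves the orientation of $\wt\Sigma\times I$, and hence our coloring convention. After applying it, we may assume that $G_0=G_0'$.

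The two diagrams now differ only in the two-string tangles given by $G_\varepsilon$ and $G'_\varepsilon$. Close each of these tangles with one crossing, corresponding to $\varepsilon$. By Fact \ref{F:Greene} (B), the closures are related by mutations that match up the added crossings. Up to a rotation of the whole diagram, each mutation can be performed on the side of its Conway circle that does not contain the added crossing. So the two tangles are related by mutations in their interiors and possibly a half-turn of the whole tangle, which is also a mutation. Mutations in balls preserve the double branched cover, so $\wt Y\cong\wt Y'$.
\end{proof}

\subsection{Diagrams of Turaev genus one}\label{S:Turaev}

\begin{proof}[Proof of Lemma \ref{L:Turaev}]
Let $\mathcal S\subset S^2$ be the union of the circles and chords of the all-$A$ state. Let $x$ and $y$ be interleaved chords on the circle $\gamma$; they lie on opposite sides of $\gamma$. Their ends cut $\gamma$ into arcs $\gamma_1,\dots,\gamma_4$. Index these cyclically, following an orientation of $\gamma$, so that $\gamma_1$ runs from an end of $x$ to an end of $y$.

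Call the components of $\mathcal S\setminus(\gamma\cup x\cup y)$ {\it pieces}, and call the points where they attach to $\gamma$ their {\it feet}. A piece on the same side of $\gamma$ as $x$ has all its feet in $\gamma_1\cup\gamma_2$ or all in $\gamma_3\cup\gamma_4$. A piece on the side of $y$ has all its feet in $\gamma_2\cup\gamma_3$ or all in $\gamma_4\cup\gamma_1$. Call a piece {\it long} if it has feet on two of the arcs, and {\it short} otherwise.

The graph $\mathcal S$ also lies on the Turaev torus, where $\gamma$ bounds a disk with interior disjoint from $\mathcal S$. Removing that disk and cutting along $x$ and $y$ leaves a disk $Q$ which contains all the pieces. The boundary of $Q$ traverses $\gamma_1,\gamma_4,\gamma_3,\gamma_2$ in this order, each in its given direction. Since the pieces are disjoint in $Q$, we see the following along each arc $\gamma_i$:
\begin{itemize}
\item The feet of long pieces leading to $\gamma_{i+1}$ precede the feet of long pieces leading to $\gamma_{i-1}$. That is, the long pieces on the side of $x$ attach nearer to the end of $x$ than do those on the side of $y$.
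\item No foot of a long piece lies between two feet of a short piece.
\end{itemize}
So we may choose a point $p_i\in\gamma_i$ that separates the two kinds of long feet and does not lie between two feet of any short piece.

The points $p_i$ cut $\mathcal S$ into two connected parts. One contains $x$ and the long pieces on its side, and the other contains $y$ and the long pieces on its side. Hence a circle in $S^2$ through $p_1,\dots,p_4$ splits the diagram into two tangles.

Extend the chord $x$ across $\gamma$ at both ends and continue to this circle, passing around any short pieces. We get an arc across the first tangle which meets the diagram only at the crossing $x$ and separates $\{p_1,p_2\}$ from $\{p_3,p_4\}$. After a flype, we may therefore assume that the edges through $p_1$ and $p_2$ lead directly to $x$, with the chord of $x$ between them. In the same way, after a flype in the second tangle, the edges through $p_2$ and $p_3$ lead directly to $y$, with the chord of $y$ between them.

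The edge through $p_2$ now joins $x$ to $y$, and the two chords lie on opposite sides of it. So this edge is non-alternating: its strand passes over at both crossings or under at both. The diagram consists of two tangles joined by four strands across an annulus. Within the annulus, one strand passes over (or under) two of the others in succession, and there are no other crossings. The other three strands cut the annulus into three sectors. So we can reroute the first strand the other way around the annulus, crossing only the remaining strand. This removes one crossing.
\end{proof}

\end{document}
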